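\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb{T}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\res}{\mathrm{res}}\newcommand{\osc}{\mathrm{osc}}\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting integrators for the Zakharov system]{The sharp CFL condition for splitting integrators for the Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

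\begin{abstract}
We determine the critical CFL number of splitting methods of arbitrary order for the periodic Zakharov system. Below this number a method converges with its classical order. Above it, the method diverges for generic smooth data on every time interval. This holds along every sequence of step sizes in dimensions $d\geq3$, and along resonant sequences for $d\leq2$. For $d\geq 2$ we show that an arbitrarily small smooth perturbation drives the whole mass into a single spurious Fourier mode. Convergence without any CFL condition is restored by Gevrey regularity, and the threshold is exactly the Gevrey class of order two.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
This paper concerns the time integration of the Zakharov system
\begin{equation}\label{eq:Z}
i\partial_tE+\Delta E=uE,\qquad \partial_{tt}u-\Delta u=\Delta|E|^2
\end{equation}
on the torus $\T^d=\R^d/(2\pi\Z)^d$. It was introduced in \cite{Zak72} to describe the interaction of a complex Langmuir field $E$ with a real ion density $u$. We assume that $\partial_tu$ has mean zero and put $N=u+i|\nabla|^{-1}\partial_tu$, so that \eqref{eq:Z} becomes
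\begin{equation}\label{eq:ZN}
i\partial_tE+\Delta E=(\re N)E,\qquad i\partial_tN=|\nabla|\big(N+|E|^2\big),
\end{equation}
with initial data $(E_0,N_0)$. Smooth solutions conserve the mass $\int|E|^2\,\dd x$ and the energy
\begin{equation}\label{eq:energy}
\int_{\T^d}|\nabla E|^2+(\re N)|E|^2+\tfrac12|N|^2\,\dd x.
\end{equation}

Time splitting, combined with Fourier collocation, is a standard way to simulate \eqref{eq:Z}, see \cite{BS05,BSW03,JMZ04}. It is explicit and conserves mass. The early convergence proofs \cite{CJ94,Gla92} concern implicit schemes instead; see \cite{KSM24} for recent work in that direction. Herr and Schratz \cite{HS17} pointed out that splitting methods lacked a convergence theory, the obstacle being the derivative in the term $|\nabla||E|^2$. They used a reformulation of Ozawa and Tsutsumi \cite{OT92} to build a different integrator, which converges with no relation between the time step $\tau$ and the largest Fourier mode $K$. Gauckler \cite{Gau18} then proved that the Lie splitting of \cite{JMZ04} converges under the CFL condition
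\begin{equation}\label{eq:Gau}
d\tau K^2\leq\gamma<2\pi,
\end{equation}
and reported experiments which indicate that this condition is necessary. To our knowledge, no proof of necessity has been given. In particular, it was not known whether splitting can fail for a fixed smooth solution as $\tau\to0$. For the cubic Schr\"odinger equation the time-discrete method does converge \cite{Lub08}. The numerical resonances which are known there, see \cite{FJ13,Lak12,WH86}, matter only over long times.

We answer these questions for all splitting methods \eqref{eq:method} with real coefficients. Each method has an index $\ell\in\N$, defined in \eqref{eq:ell}, and $\ell=1$ for the Lie and Strang splittings. The results are as follows.
\begin{enumerate}
\item If $d\tau K^2\leq\gamma<2\pi\ell$, the method converges with its classical order for every smooth solution (Theorem~\ref{thm:conv}).
\item If $d\geq3$, then along every sequence with $\tau\to0$ and $d\tau K^2\geq\gamma>2\pi\ell$ the method diverges for generic $C^\infty$ data, on every time interval and in every Sobolev norm (Theorem~\ref{thm:generic}). The time-discrete method, $K=\infty$, is included. We also compute the spurious numerical solution (Theorem~\ref{thm:transfer}). For $d=2$ the same holds after a very small change of the step sizes.
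\item If the solution lies in the Gevrey class of order two with a large enough radius, no CFL condition is needed (Theorem~\ref{thm:conv}).
\item For $d=1$, resonant step sizes and CFL numbers just above $2\pi\ell$, the method diverges for generic data in every Gevrey class of order larger than two (Theorem~\ref{thm:1d}).
\end{enumerate}
Thus the constant $2\pi\ell$ and the Gevrey order two are sharp in every dimension. We do not treat the borderline $d\tau K^2\to2\pi\ell$, and for $d\leq2$ we do not claim divergence for all step sizes.

The mechanism is a three-wave resonance. A low-frequency Langmuir wave can decay into a Langmuir wave of frequency $k$ and a sound wave of frequency close to $-k$ only if $|k|^2+|k|$ is small. This never happens for large $k$. A splitting method, however, sees this quantity modulo $2\pi/\tau$. Because of the derivative in the nonlinearity, the resulting instability has a growth rate of size $|k|^{1/2}\sim\tau^{-1/4}$, which becomes infinite as $\tau\to0$.

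The convergence proofs use a normal form as in \cite{Sha85} and a decreasing Gevrey radius as in \cite{LO97}. The main difficulty in the divergence proof is that, around a non-constant solution, other modes may grow much faster than the resonant one. We choose an arithmetically isolated resonance and control its harmonics and sidebands by time-dependent weights. The idea that higher harmonics are small enough to outweigh a faster linear growth is taken from \cite{Gre00,Met05}. For the well-posedness theory of \eqref{eq:Z} on $\T^d$ see \cite{Kis13,Tak99}.

\section{Splitting integrators for the Zakharov system}\label{sect:split}
Let $h:[0,\infty)\to[0,\infty)$ be nondecreasing and subadditive, and let $s\geq0$. For $f=\sum_\xi\hat f_\xi e^{i\xi\cdot x}$ we set
\[
\|f\|_{h,s}=\sum_{\xi\in\Z^d}e^{h(|\xi|)}(1+|\xi|)^s|\hat f_\xi|,\qquad \|f\|_s=\|f\|_{0,s}.
\]
These are algebra norms. The norm $\|\cdot\|_s$ controls the $H^s$ norm, and $\|\cdot\|_0$ controls the maximum norm. The choice $h(x)=\rho x^{1/\alpha}$ gives the Gevrey class of order $\alpha\geq 1$ and radius $\rho$.

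\begin{remark}\label{rem:lwp}
Let $\mathcal X_h$ be the Banach space with norm $\|E\|_{h,2}+\|N\|_{h,1}$. Data in $\mathcal X_h$ give a solution of \eqref{eq:ZN} in $C([0,T_0];\mathcal X_h)$ for some $T_0>0$. Indeed, as in \cite{HS17,OT92}, put $I=E_0+\int_0^tF$ and replace the first equation by
\begin{gather*}
i\partial_tF+\Delta F=(\re N)F+(\im|\nabla|N)I,\qquad F(0)=i\big(\Delta E_0-(\re N_0)E_0\big),\\
E=(1-\Delta)^{-1}\big(iF-(\re N-1)I\big).
\end{gather*}
For short times Duhamel's formula is a contraction in the norm $\|F\|_{h,0}+\|N\|_{h,1}$. Integration in time gives $iF+\Delta I=(\re N)I$, hence $E=I$.
\end{remark}

For $K\in\N$, Fourier collocation works with functions on the grid $(\pi/K)\Z^d$. Products are taken pointwise, and a grid function is identified with its interpolant with frequencies in $\{-K,\dots,K-1\}^d$. Frequencies are thus elements of $\Z^d/2K\Z^d$, and $|\nabla|$ is replaced by the multiplier $\Omega$ with the even and subadditive symbol
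\[
\Omega_\xi=\dist(\xi,2K\Z^d)\leq\sqrt d\,K .
\]
We allow $K=\infty$, which means that $\Omega_\xi=|\xi|$ and space is not discretized.

Fix $\vartheta\in\{0,1\}$ and let $\mathcal A_t$ and $\mathcal B_t$ be the flows of
\[
\mathcal A:\ \begin{cases}i\partial_tE=\Omega^2E,\\ i\partial_tN=\vartheta\Omega N,\end{cases}
\qquad
\mathcal B:\ \begin{cases}i\partial_tE=(\re N)E,\\ i\partial_tN=(1-\vartheta)\Omega N+\Omega|E|^2.\end{cases}
\]
Both flows are explicit. Along $\mathcal B_t$ the function $|E|$ is constant, so $N$ solves a linear equation and $E(t)=\exp(-i\int_0^t\re N)E(0)$. The case $\vartheta=0$ is the splitting of \cite{Gau18,JMZ04}, and $\vartheta=1$ separates the linear from the nonlinear terms. Given real coefficients with $\sum a_\nu=\sum b_\nu=1$, the splitting method is
\begin{equation}\label{eq:method}
\begin{gathered}
(E^{n+1},N^{n+1})=\Phi^K_\tau(E^n,N^n),\\
\Phi^K_\tau=\mathcal A_{a_{r+1}\tau}\circ\mathcal B_{b_r\tau}\circ\mathcal A_{a_r\tau}\circ\dots\circ\mathcal B_{b_1\tau}\circ\mathcal A_{a_1\tau},
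\end{gathered}
\end{equation}
where $(E^0,N^0)$ is the restriction of the data to the grid. We write $t_n=n\tau$. We denote by $p\geq1$ the classical order, that is, the order of the method for smooth ordinary differential equations. With $c_\nu=a_1+\dots+a_\nu$ we define
\begin{equation}\label{eq:ell}
\beta(z)=\sum_{\nu=1}^rb_\nu e^{ic_\nu z},\qquad \ell=\min\{l\in\N:\ l\geq1,\ \beta(2\pi l)\neq0\},\qquad \beta_*=\beta(2\pi\ell).
\end{equation}
We have $\ell\leq r$. Otherwise, by Vandermonde's determinant, the weights $b_\nu$ belonging to each value of $e^{2\pi ic_\nu}$ would sum to zero, contrary to $\beta(0)=1$. From now on all constants may depend on $d$ and on the method.

We shall view \eqref{eq:method} as a differential equation. Divide each $[t_n,t_{n+1})$ into $r$ equal parts, and on the $\nu$-th part set $b(t)=rb_\nu$ and $c(t)=t_n+c_\nu\tau$. Let
\[
w(t)=\vartheta c(t)+(1-\vartheta)\int_0^tb(t')\,\dd t'.
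\]
The functions $b$, $c(t)-t$ and $w(t)-t$ are $\tau$-periodic, and the last two are $O(\tau)$. On the $\nu$-th part we run the flow $\mathcal B$ with speed $b$, and we write $E=e^{-ic\Omega^2}V$ and $N=e^{-iw\Omega}W$. The flows $\mathcal A$ then leave $X=(V,W)$ unchanged. Hence $X$ is continuous in time,
\begin{equation}\label{eq:grid}
E^n=e^{-it_n\Omega^2}V(t_n),\qquad N^n=e^{-it_n\Omega}W(t_n),
\end{equation}
and the Fourier coefficients of $X$ solve exactly
\begin{equation}\label{eq:VW}
\begin{aligned}
i\partial_tV_\xi&=\frac12\sum_\eta\big(g_{\xi,\eta}\overline{W_{\eta-\xi}}+\overline{g_{\eta,\xi}}\,W_{\xi-\eta}\big)V_\eta,\\
i\partial_tW_\xi&=\Omega_\xi\sum_\eta g_{\eta,\eta+\xi}V_{\eta+\xi}\overline{V_\eta},
\end{aligned}
\end{equation}
where
\[
g_{\xi,\eta}(t)=b(t)\exp\big(ic(t)(\Omega_\xi^2-\Omega_\eta^2)+iw(t)\Omega_{\xi-\eta}\big).
\]
We abbreviate \eqref{eq:VW} as $\partial_tX=Q(X,X)$, with $Q$ symmetric and real bilinear. The loss of derivatives comes from the operator $L[f]=2Q((f,0),\,\cdot\,)$, which is given by
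\begin{equation}\label{eq:L}
i\big(L[f](V,W)\big)_\xi=\begin{pmatrix}
\frac12\sum_\eta f_\eta\big(g_{\xi,\eta}\overline{W_{\eta-\xi}}+\overline{g_{\eta,\xi}}\,W_{\xi-\eta}\big)\\[1ex]
\Omega_\xi\sum_\eta\big(g_{\eta-\xi,\eta}f_\eta\overline{V_{\eta-\xi}}+g_{\eta,\eta+\xi}\overline{f_\eta}\,V_{\eta+\xi}\big)
\end{pmatrix}.
\end{equation}
We say that a term in \eqref{eq:L} has \emph{type} $(\xi,\eta)$ if it contains $f_\eta$ and has $V_\xi$ as its input or output. Such a term links $V_\xi$ with $W_{\pm(\xi-\eta)}$, and up to conjugation it carries the factor $g_{\xi,\eta}$ or $g_{\eta,\xi}$.

\begin{remark}[Lifting]\label{rem:lift}
Given a homomorphism $\Z^{d'}\to\Z^d/2K\Z^d$, we may pull back $\Omega$ and consider \eqref{eq:method} and \eqref{eq:VW} with frequencies in $\Z^{d'}$. Summation over the fibres maps solutions to solutions and does not increase $\ell^1$ norms. The explicit formulas for the flows show that lifted solutions exist for all times. They also show that decay faster than every exponential is preserved. For $d'=d$, so is the finiteness of all the norms $\|\cdot\|_{h,s}$, $s\geq0$.
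\end{remark}

\begin{lemma}[Oscillation]\label{lem:osc}
Let $0\leq t\leq T$, $g=g_{\xi,\eta}$ and $\phi=\phi(\xi,\eta):=\Omega_\xi^2-\Omega_\eta^2+\Omega_{\xi-\eta}$.
\begin{itemize}
\item[(a)] We have $\big|\int_0^tg\big|\lesssim\dist(\phi,\frac{2\pi}\tau\Z)^{-1}$.
\item[(b)] If $0<\tau|\phi|\leq z_0<2\pi\ell$, then $\big|\int_0^tg\big|\lesssim_{z_0,T}|\phi|^{-1}+\tau\Omega_{\xi-\eta}$.
\item[(c)] If $\phi=\pm\frac{2\pi\ell}\tau+\delta$, then
$\big|\int_0^t\big(g(t')-\beta(\pm2\pi\ell)e^{i\delta t'}\big)\dd t'\big|\lesssim_T\tau(1+|\delta|+\Omega_{\xi-\eta})$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $g(t+\tau)=e^{i\tau\phi}g(t)$, a geometric sum gives (a). Next, $g=be^{ic\phi}+O(\tau\Omega_{\xi-\eta})$, and with $z=\tau\phi$,
\[
\int_0^{t_n}be^{ic\phi}\,\dd t=\tau\beta(z)\sum_{n'=0}^{n-1}e^{in'z}.
\]
The function $\beta$ vanishes at the nonzero multiples of $2\pi$ in $[-z_0,z_0]$. Hence $|\beta(z)|\lesssim|1-e^{iz}|/|z|$ on this interval, which gives (b). In case (c) we have $be^{ic\phi}=be^{\pm2\pi i\ell c/\tau}e^{i\delta t}+O(\tau|\delta|)$. The factor $be^{\pm2\pi i\ell c/\tau}$ is $\tau$-periodic with mean $\beta(\pm2\pi\ell)$, and we integrate by parts.
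\end{proof}

\section{Error analysis}\label{sect:conv}
\begin{theorem}\label{thm:conv}
Let $d\geq1$, let $(E,N)$ be a $C^\infty$ solution of \eqref{eq:ZN} on $[0,T]\times\T^d$, and put $A=\sup_t\|E(t)\|_0$. Assume one of the following conditions.
\begin{itemize}
\item[(a)] The parameters satisfy $d\tau K^2\leq\gamma$ for a fixed $\gamma<2\pi\ell$.
\item[(b)] We have $\sup_t(\|E(t)\|_{h,0}+\|N(t)\|_{h,0})<\infty$ for $h(x)=\rho\sqrt x$ and some $\rho>C_0(A+2)T$. Here $C_0$ depends only on the method.
\end{itemize}
Then for each $s\geq1$ there are $C,\tau_0,K_0>0$ such that
\[
\|E^n-E(t_n)\|_s+\|N^n-N(t_n)\|_s\leq C(\tau^p+K^{-s})
\]
for $\tau\leq\tau_0$, $K\geq K_0$ and $t_n\leq T$. In case (b) the parameters $\tau$ and $K\leq\infty$ are unrelated.
\end{theorem}

\begin{remark}
Condition (b) holds for every $T$ if the solution is bounded in an analytic class or in a Gevrey class of order $\alpha<2$. By Remark~\ref{rem:lwp}, it holds for some $T>0$ whenever the data are Gevrey of order two.
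\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\br\xi=1+\Omega_\xi$. For $X=(V,W)$ and $\varrho,s\geq0$ put
\[
|X|_{\varrho,s}=\sum_\xi e^{\varrho\sqrt{\Omega_\xi}}\br\xi^s\big(\br\xi^{1/2}|V_\xi|+|W_\xi|\big).
\]
The inequalities $\br{\xi+\eta}\leq\br\xi\br\eta$ and $\br{\xi+\eta}\leq\br\xi+\br\eta$ give
\begin{equation}\label{eq:tame}
|Q(X,Y)|_{\varrho,s}\lesssim|X|_{\varrho,s}|Y|_{\varrho,s+1/2}+|X|_{\varrho,s+1/2}|Y|_{\varrho,s},
\end{equation}
with a constant which depends only on the method.

Set $\lambda=C_0(A+2)$. In case (a) let $\rho_0=0$, and in case (b) fix $\rho_0\in(\lambda T,\rho)$. Lemma~\ref{lem:local} below provides a smooth reference trajectory $\tilde X=(\tilde V,\tilde W)$ with a small defect $\mathcal R$. The error $Z=X-\tilde X$ satisfies $Z(0)=0$ and
\begin{equation}\label{eq:err}
\partial_tZ=L[\tilde V]Z+2Q((0,\tilde W),Z)+Q(Z,Z)-\mathcal R.
\end{equation}
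The operator $Q((0,\tilde W),\,\cdot\,)$ is bounded in every norm $|\cdot|_{\varrho,s}$ with $\varrho\leq\rho_0$. The interpolation error of the exact solution is $O(K^{-s})$. By \eqref{eq:grid} it therefore suffices to show that $|Z|_{0,s}\lesssim\tau^p+K^{-s}$.

\emph{(i) Stability under the CFL condition.} With respect to $|\cdot|_{0,s}$, a term of $L[f]$ of type $(\xi,\eta)$ has norm $\lesssim\br\xi^{1/2}\br\eta^{s+1}|f_\eta|$. Let $H$ be a large constant, and let $L^\osc[f]$ consist of the terms with $\Omega_\xi>H\br\eta^2$. Then $L[\tilde V]-L^\osc[\tilde V]$ is bounded. For the terms of $L^\osc$, both $|\phi(\xi,\eta)|$ and $|\phi(\eta,\xi)|$ equal $\Omega_\xi^2+O(\Omega_\xi)$. Since $\tau\Omega_\xi^2\leq\gamma$, Lemma~\ref{lem:osc}(b) applies for small $\tau$ and gives $|\int_0^tg|\lesssim\Omega_\xi^{-1}$.

Let $P[f]$ be obtained from $L^\osc[f]$ by replacing each factor $g$ by $\int_0^tg$. For $f=\tilde V$ and $f=\partial_t\tilde V$ we get
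\[
|P[f]Z|_{0,s}\lesssim\min\big\{|Z|_{0,s-1/2},\,H^{-1/2}|Z|_{0,s}\big\}.
\]
Fix $H$ so that $P[\tilde V]$ has norm at most $\frac12$. Then $Y=Z-P[\tilde V]Z$ is comparable to $Z$ in norm, and
\[
\partial_tY=\big(\partial_tZ-L^\osc[\tilde V]Z\big)-P[\partial_t\tilde V]Z-P[\tilde V]\partial_tZ.
\]
Suppose that $K^{1/2}|Z|_{0,s}\leq1$. Then \eqref{eq:tame} gives $|Q(Z,Z)|_{0,s}\lesssim|Z|_{0,s}$ and $|\partial_tZ|_{0,s-1/2}\lesssim|Z|_{0,s}+|\mathcal R|_{0,s}$. Therefore
\[
|\partial_tY|_{0,s}\lesssim|Y|_{0,s}+\tau^p+K^{-s},
\]
and Gronwall's lemma yields the desired bound. Since $K^{1/2}(\tau^p+K^{-s})\lesssim\tau^{3/4}+K^{-1/2}$, the assumption on $Z$ persists on the whole interval if $\tau$ is small and $K$ is large.

\emph{(ii) Stability in the Gevrey class.} Let $0\leq\varrho\leq\rho_0$. Consider a term of $L[f]$ which contains $f_\eta$ and has input frequency $\xi$ and output frequency $\xi'$. Then $\Omega_{\xi'}\leq\Omega_\xi+\Omega_\eta$. With respect to $|\cdot|_{\varrho,0}$, the norm of this term is at most a constant times
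\[
|f_\eta|\,\br\xi^{1/2}\,\big(1+\Omega_\eta/\br\xi\big)\exp\Big(\varrho\sqrt{\Omega_\xi+\Omega_\eta}-\varrho\sqrt{\Omega_\xi}\Big).
\]
If $\Omega_\xi\geq(1+\rho_0^2)\br\eta^2$, this expression is at most $4|f_\eta|\br\xi^{1/2}$. Otherwise it is at most $C(\rho_0)\br\eta^2e^{\rho_0\sqrt{\Omega_\eta}}|f_\eta|$. For small $\tau$ we have $\sum_\eta|\tilde V_\eta|\leq A+1$. Hence, for some $C_0$ which depends only on the method,
\begin{align*}
|L[\tilde V]Z|_{\varrho,0}&\leq C_0(A+1)|Z|_{\varrho,1/2}+C|Z|_{\varrho,0},\\
|Q(Z,Z)|_{\varrho,0}&\leq C_0|Z|_{\varrho,0}|Z|_{\varrho,1/2}.
\end{align*}
Take $\varrho(t)=\rho_0-\lambda t$ and $z(t)=|Z(t)|_{\varrho(t),0}$. All norms are finite by Remark~\ref{rem:lift}. Since $\sqrt{\Omega_\xi}\geq\br\xi^{1/2}-1$, equation \eqref{eq:err} gives, almost everywhere,
\[
z'\leq\big(-\lambda+C_0(A+1)+C_0z\big)|Z|_{\varrho(t),1/2}+Cz+C(\tau^p+K^{-s}).
\]
The first term is nonpositive as long as $z\leq1$. So $z\lesssim\tau^p+K^{-s}$ if $\tau$ is small and $K$ is large. Finally $|Z|_{0,s}\lesssim z$, because $\varrho(T)>0$.
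\end{proof}

\begin{lemma}[Local error]\label{lem:local}
Let $h(x)=\rho_0\sqrt x$ with $\rho_0\geq0$. Let $U=(E,N)$ be a solution on $[0,T]$ which is bounded in $\|\cdot\|_{h,s}$ for every $s$. For $\tau\leq1$ and $K\leq\infty$ there is a continuous, piecewise $C^1$ function $\tilde X$ on $[0,\tau\lfloor T/\tau\rfloor]$ such that $\tilde X(t_n)$ corresponds by \eqref{eq:grid} to the grid values of $U(t_n)$, and such that for every $s$
\[
|\tilde X|_{\rho_0,s}+|\partial_t\tilde X|_{\rho_0,s}\leq C_s,\qquad |\mathcal R|_{\rho_0,s}\leq C_s(\tau^p+K^{-s}),
\]
where $\mathcal R=\partial_t\tilde X-Q(\tilde X,\tilde X)$.
\end{lemma}
\begin{proof}
By Remark~\ref{rem:lift} we may let $\Phi_\tau^K$ act on functions on $\T^d$ and restrict to the grid afterwards. We work in the Fr\'echet algebra defined by the norms $\|\cdot\|_{h,s}$, $s\geq0$. By their explicit form, the two flows are smooth in time and in the data, with derivatives bounded on bounded sets uniformly in $K$. By \eqref{eq:ZN}, all time derivatives of $U$ are bounded as well.

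The derivatives of order at most $p$ at $\tau=0$ of $\Phi^\infty_\tau(U(t))$ and of $U(t+\tau)$ are continuous polynomial expressions in $U(t)$. At a trigonometric polynomial they involve only finitely many modes, so they coincide with the corresponding expressions for a Galerkin truncation. There they agree by the definition of $p$, and by density they agree everywhere. Thus $\Phi^\infty_\tau(U(t_n))-U(t_{n+1})=O(\tau^{p+1})$.

The symbols of $\Omega$ and $\Omega^2$ differ from $|\xi|$ and $|\xi|^2$ by at most $K^{-s}|\xi|^{s+2}$. Exchanging the flows in \eqref{eq:method} one at a time, we obtain in every norm
\[
\Phi^K_\tau(U(t_n))-U(t_{n+1})=O(\tau^{p+1}+\tau K^{-s}).
\]
Let $\tilde X(t_n)$ be as in the statement, and let $X_n$ solve \eqref{eq:VW} on $[t_n,t_{n+1}]$ with $X_n(t_n)=\tilde X(t_n)$. On this interval put
\[
\tilde X(t)=X_n(t)+\frac{t-t_n}\tau\big(\tilde X(t_{n+1})-X_n(t_{n+1})\big).
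\]
The bounds now follow from \eqref{eq:tame}.
\end{proof}

\section{Divergence in two and more dimensions}\label{sect:div}
Fix $\gamma>2\pi\ell$. For $d\geq 3$, Lemma~\ref{lem:arith} below assigns a frequency $k\in\Z^d\cap(-K,K)^d$ to each small $\tau$ and each $K\leq\infty$ with $d\tau K^2\geq\gamma$. Its length $\kappa=|k|$ satisfies $\tau\kappa^2\to2\pi\ell$ as $\tau\to0$. We write $\zeta=\beta_*/|\beta_*|$.

\begin{theorem}\label{thm:transfer}
Let $d\geq3$ and $R\geq1$, and let $E_0\neq0$ and $N_0$ be trigonometric polynomials. Put
\[
\mu=\Big(\frac1{(2\pi)^d}\int_{\T^d}|E_0|^2\,\dd x\Big)^{1/2},\qquad\Gamma=|\beta_*|\,\mu\sqrt{\kappa/2},\qquad S=R\log\kappa.
\]
There are $C,\tau_0>0$ such that for all $\tau\leq\tau_0$ and all $K\leq\infty$ with $d\tau K^2\geq\gamma$, the numerical solution with initial data
\begin{equation}\label{eq:pert}
\Big(E_0+\mu\sech(S)\,e^{ik\cdot x},\ \ N_0-i\zeta\sqrt{2\kappa}\,\sech(S)\,E_0\,e^{-ik\cdot x}\Big)
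\end{equation}
satisfies, for $0\leq t_n\leq S/\Gamma$,
\begin{equation}\label{eq:transfer}
\big\|E^n-\tanh(S-\Gamma t_n)E_0-\mu\sech(S-\Gamma t_n)\,e^{i(k\cdot x-\kappa^2t_n)}\big\|_0\leq C\tau^{1/16}.
\end{equation}
For $d=2$ the same holds with $\tau$ replaced by a step size $\tau'=\tau'(\tau,K)$, which does not depend on the data or on $R$ and satisfies $|\tau'-\tau|\leq\tau^{5/3}$.
\end{theorem}

\begin{remark}\label{rem:transfer}
The perturbation in \eqref{eq:pert} is $O(\kappa^{s+1/2-R})$ in $\|\cdot\|_s$, and $R$ is arbitrary. The time $S/\Gamma$ is $O(\tau^{1/4}|\log\tau|)$. At the last step before this time, $E^n$ is a single Fourier mode of frequency $k$, up to an error $O(\tau^{1/16})$. Its energy \eqref{eq:energy} is then at least a constant times $\tau^{-1}$. The growth rate $\Gamma$ depends on $E_0$ only through its mass.
\end{remark}

\begin{theorem}\label{thm:generic}
Let $d\geq3$, and let $(\tau_\nu,K_\nu)$ be any sequence with $\tau_\nu\to0$, $K_\nu\leq\infty$ and $d\tau_\nu K_\nu^2\geq\gamma>2\pi\ell$. For a dense $G_\delta$ set of data $(E_0,N_0)\in C^\infty(\T^d)^2$ we have $E_0\neq0$ and
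\[
\liminf_{\nu\to\infty}\ \min_{n\tau_\nu\leq T}\|E^n\|_{H^{-1}}=0\qquad\text{for every }T>0.
\]
In particular, on no interval $[0,T]$ does $E^n$ converge uniformly to the exact solution in any space $H^s$, $s\in\R$. For $d=2$ the same holds for the sequence $(\tau'_\nu,K_\nu)$.
\end{theorem}

\begin{proof}
For $q\in\N$, let $\mathcal U_q$ be the set of data with $E_0\neq0$ such that $\|E^n\|_{H^{-1}}<1/q$ for some $\nu\geq q$ and some $n$ with $n\tau_\nu\leq1/q$. This set is open, because $\Phi^K_\tau$ is continuous. By Theorem~\ref{thm:transfer} and Remark~\ref{rem:transfer}, it meets every neighbourhood of every pair of trigonometric polynomials with $E_0\neq0$. So it is dense, and Baire's theorem applies to $\bigcap_q\mathcal U_q$. The last assertion follows because the exact solution has nonzero mass, so that $\min_{[0,T]}\|E(t)\|_{H^s}>0$ for every $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
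For $d=2$ we write $\tau$ for $\tau'$. Constants may depend on $E_0$, $N_0$ and $R$, and $\kappa$ is always assumed to be large. The constant $M\geq3$ below will be fixed in step (v).

\emph{(i) Lifting and rescaling.} We apply Remark~\ref{rem:lift} to the map $(j,m)\mapsto j+mk$. Thus frequencies are $\xi=(j,m)\in\Z^d\times\Z$, and $\Omega_\xi=\dist(j+mk,2K\Z^d)$. Put
\begin{equation}\label{eq:scale}
V=\mu v,\qquad W=\mu\sqrt{2\kappa}\,y,\qquad G_{\xi,\eta}=g_{\xi,\eta}/|\beta_*|,
\end{equation}
and let a prime denote the derivative in $\sigma=\Gamma t-S\in[-S,0]$. Then \eqref{eq:VW} becomes
\begin{equation}\label{eq:vy}
\begin{aligned}
iv_\xi'&=\sum_\eta\big(G_{\xi,\eta}\overline{y_{\eta-\xi}}+\overline{G_{\eta,\xi}}\,y_{\xi-\eta}\big)v_\eta,\\
iy_\xi'&=\frac{\Omega_\xi}\kappa\sum_\eta G_{\eta,\eta+\xi}v_{\eta+\xi}\overline{v_\eta}.
\end{aligned}
\end{equation}
We again write $X=(v,y)$, $X'=Q(X,X)$ and $L[f]=2Q((f,0),\,\cdot\,)$. Let $e_j$ be the Fourier coefficients of $E_0/\mu$, and let $\mathcal J$ be their finite support, so that $\sum|e_j|^2=1$. We regard $e$ as a sequence supported on $\{m=0\}$.

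\emph{(ii) The coefficients.} Let $\varepsilon=\kappa^{-1/7}$. We call a function \emph{negligible} if it is $O(1)$ and its integral over $[-S,\sigma]$ is $O(\varepsilon)$ for all $\sigma\in[-S,0]$. Let $\eta\in\mathcal J\times\{0\}$ and $\xi=(j,m)$ with $1\leq|m|\leq M$ and $|j|\leq(\log\kappa)^2$. Then
\[
\phi(\xi,\eta)=\Omega_\xi^2+\Omega_\xi+O(1),\qquad-\phi(\eta,\xi)=\Omega_\xi^2-\Omega_\xi+O(1).
\]
By \eqref{eq:nonres} and Lemma~\ref{lem:osc}(a), the integrals of $G_{\xi,\eta}$ and $G_{\eta,\xi}$ in $\sigma$ are $O(\Gamma\kappa^{-3/4})$. So these functions are negligible, with the sole exception of $G_{(0,\pm1),\eta}$.

In the exceptional case, \eqref{eq:res} gives $\phi=2\pi\ell/\tau+\delta$ with $\delta=O(\kappa^{1/3})$. Thus $\delta t=O(S\kappa^{-1/6})$. By Lemma~\ref{lem:osc}(c), the integral of $G_{(0,\pm1),\eta}-\zeta$ is $O(\kappa^{-1/2}+S^2\kappa^{-1/6})$, so this difference is negligible. The accompanying factor $\Omega_{\eta-(0,\pm1)}/\kappa$ in \eqref{eq:vy} equals $1+O(1/\kappa)$.

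Finally, let $\xi=(-j,2)$ with $j\in\mathcal J$. Modulo $2\pi/\tau$ we have $\phi(\xi,(0,1))\equiv\Omega_\xi^2+2\kappa+O(\kappa^{1/3})$. By \eqref{eq:nonres}, the function $G_{\xi,(0,1)}$ is negligible too.

\emph{(iii) The approximate solution.} Define $X^*$ by
\[
v^*_{(j,0)}=-\tanh(\sigma)e_j,\qquad v^*_{(0,1)}=\sech(\sigma),\qquad y^*_{(j,-1)}=-i\zeta\sech(\sigma)e_j,
\]
all other coefficients being zero. This is a version of the classical three-wave solution \cite{ABDP62}. Differentiation shows that
\[
i(v^*_{(0,1)})'=\zeta\sum_j\overline{y^*_{(j,-1)}}\,v^*_{(j,0)},\qquad
i(y^*_{(j,-1)})'=\zeta\,v^*_{(j,0)}\overline{v^*_{(0,1)}},
\]
\[
i(v^*_{(j,0)})'=\bar\zeta\,y^*_{(j,-1)}v^*_{(0,1)}.
\]
The right-hand sides are the terms of $iQ(X^*,X^*)$ which carry an exceptional coefficient, with that coefficient replaced by $\zeta$. The remaining terms carry one of the negligible coefficients from (ii), or else a factor $\Omega_{(j,0)}/\kappa$ with $j$ bounded. Hence $\mathcal R=Q(X^*,X^*)-(X^*)'$ is a sum of boundedly many terms, located at bounded $(j,m)$, of three kinds:
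\begin{itemize}
\item a negligible function times $\tanh\sigma\sech\sigma$, at $|m|=1$;
\item a negligible function times $\sech^2\sigma$, at $m\in\{0,2\}$;
\item a function of size $O(1/\kappa)$, at $m=0$.
\end{itemize}
We lift the data \eqref{eq:pert} by placing $E_0$ and $N_0$ at $m=0$ and the two perturbations at $m=1$ and $m=-1$. Let $X$ be the resulting solution and $Z=X-X^*$. Then $Z(-S)$ is $O(\kappa^{-1/2})$ and is supported on a fixed finite subset of $\{m=0\}$. Moreover,
\begin{equation}\label{eq:Zeq}
Z'=L[e]Z+2Q\big(X^*-(e,0),Z\big)+Q(Z,Z)+\mathcal R.
\end{equation}

\emph{(iv) Weighted norms.} Let $\chi(0)=0$ and $\chi(m)=(|m|+1)/2$ for $m\neq0$. Put
\[
D_\xi=\chi(m)+|j|/S,\qquad\Lambda_\xi=1+|m|+|j|/S,\qquad\br\sigma=(1+\sigma^2)^{1/2}.
\]
Both $D$ and $\Lambda$ are subadditive. We have $\Omega_\xi/\kappa\leq\Lambda_\xi$, and $D_\xi\geq\Lambda_\xi/4$ if $\Lambda_\xi\geq2$. We give the coordinates the following weights:
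\[
\begin{array}{c|cc}
&v_\xi&y_\xi\\\hline
m\neq0&e^{-\sigma D_\xi}\Lambda_\xi^{1/2}&e^{-\sigma D_\xi}\\
m=0&\br\sigma^2e^{-\sigma D_\xi}\Lambda_\xi^{1/2}&\br\sigma^4e^{-\sigma D_\xi}
\end{array}
\]
On $[-S,0]$ all weights are at least one and nonincreasing in $\sigma$. We call the finitely many coordinates $v_{(0,\pm1)}$ and $y_{(j,\mp1)}$, $j\in\mathcal J$, \emph{resonant}. Their weights are comparable to $e^{-\sigma}$.

Let $\|Z\|$ be the weighted $\ell^1$ norm of the non-resonant coordinates plus $e^{-\sigma}$ times the Euclidean norm of the resonant ones. It is uniformly equivalent to the full weighted $\ell^1$ norm. Put $\|Z\|_+=\|\Lambda^{1/2}Z\|$, and let $\Pi_0$ be the projection onto $\{m=0\}$. We claim that
\begin{align}
\|Q(Z,Z)\|&\lesssim S^4\|Z\|\,\|Z\|_+,\label{eq:n1}\\
\|Q(X^*-(e,0),Z)\|+\|L[e]\Pi_0Z\|&\lesssim\br\sigma^{-2}\|Z\|_+,\label{eq:n2}\\
\|L[e](1-\Pi_0)Z\|&\lesssim\|Z\|_+,\label{eq:n3}
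\end{align}
with constants which do not depend on $M$.

The bound \eqref{eq:n1} follows like \eqref{eq:tame}, and $S^4$ accounts for the weights at $m=0$. In \eqref{eq:n2} and \eqref{eq:n3}, the operators change $|j|$ and $|m|$ by bounded amounts. This changes $e^{-\sigma|j|/S}$ and $\Lambda_\xi$ by bounded factors. Passing from $v$ to $y$ or from $y$ to $v$ costs a factor $O(\Lambda_\xi^{1/2})$. Since $L[e]$ preserves $|m|$, this proves \eqref{eq:n3}. For \eqref{eq:n2} it remains to list the other factors.
\begin{itemize}
\item On $\{m=0\}$, the operator $L[e]$ maps $y$ to $v$ with a factor $\br\sigma^{-2}$. It maps $v$ to $y$ with a factor $\br\sigma^2S/\kappa$, because $\Omega_{(j,0)}\leq S\Lambda_{(j,0)}$.
\item The part of $X^*-(e,0)$ at $m=0$ is $O(e^{2\sigma})$ and gives a factor $e^{2\sigma}\br\sigma^2$ at most.
\item The part at $|m|=1$ is $O(e^\sigma)$. On inputs with $m=0$ it gives a factor $e^\sigma e^{-\sigma}\br\sigma^{-2}$ at most. On inputs with $m\neq0$ it raises $\chi$ by at most $\frac12$, and so gives a factor $e^{\sigma/2}\br\sigma^4$ at most.
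\end{itemize}
All these factors are $O(\br\sigma^{-2})$, as claimed.

The description of $\mathcal R$ in (iii) and an integration by parts give, for $\mathcal I(\sigma)=\int_{-S}^\sigma\mathcal R$,
\begin{equation}\label{eq:n4}
\|\mathcal R\|\lesssim1,\qquad\|\mathcal I\|_+\lesssim\varepsilon,\qquad\|Z(-S)\|\lesssim S^4\kappa^{-1/2}\lesssim\varepsilon.
\end{equation}

\emph{(v) The error estimate.} Let $Z^\out$ be the part of $Z$ with $\Lambda_\xi>M$. Then
\[
\|Z\|_+\leq\sqrt M\|Z\|+\|Z^\out\|_+.
\]
By (ii), the restriction of $L[e]$ to inputs with $m\neq0$ and $\Lambda_\xi\leq M$ has the form $L^\res+L^\osc$. Here $L^\osc$ has negligible coefficients, and $L^\res$ acts only on the resonant coordinates, by
\[
(L^\res Z)^v_{(0,\pm1)}=-i\zeta\sum_je_j\overline{y_{(j,\mp1)}},\qquad(L^\res Z)^y_{(j,\mp1)}=-i\zeta e_j\overline{v_{(0,\pm1)}},
\]
where $Z=(v,y)$. The Euclidean operator norm of $L^\res$ is one. The operator $P=\int_{-S}^\sigma L^\osc$ preserves $|m|$ and satisfies $\|PZ\|_+\lesssim_M\varepsilon\|Z\|$.

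Suppose that $\|Z\|\leq\kappa^{-1/8}$ on an interval starting at $-S$. Then $S^4\|Z\|\leq\br\sigma^{-2}$. By \eqref{eq:Zeq}--\eqref{eq:n3} we have $Z'=L^\res Z+L^\osc Z+\mathcal R+\mathcal N$, where
\[
\|\mathcal N\|\leq C_1\|Z^\out\|_++C_1\sqrt M\br\sigma^{-2}\|Z\|
\]
and $C_1\geq1$ does not depend on $M$. We now fix $M=(8C_1)^2$. In particular, $\|Z'\|\lesssim1+\|Z^\out\|_+$.

Set $Y=Z-PZ-\mathcal I$. Then $\|Y-Z\|_+\lesssim\varepsilon$ and
\[
Y'=L^\res Y+L^\res(Z-Y)+\mathcal N-PZ'.
\]
We differentiate $\|Y\|$. On the resonant coordinates, the derivative of the weight $e^{-\sigma}$ compensates for $L^\res$. On the coordinates with $\Lambda_\xi>M$, the weights decay at a rate of at least $D_\xi\geq\frac14\sqrt M\Lambda_\xi^{1/2}=2C_1\Lambda_\xi^{1/2}$. All other weights are nonincreasing. Hence, almost everywhere,
\begin{align*}
\frac{\dd}{\dd\sigma}\|Y\|&\leq-2C_1\|Y^\out\|_++(C_1+C\varepsilon)\|Z^\out\|_++C\br\sigma^{-2}\|Z\|+C\varepsilon\\
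&\leq C\br\sigma^{-2}\|Y\|+C\varepsilon.
\end{align*}
All sums converge by Remark~\ref{rem:lift}. Since $\br\sigma^{-2}$ is integrable, Gronwall's lemma and \eqref{eq:n4} give $\|Z\|\lesssim S\varepsilon=o(\kappa^{-1/8})$. By continuity, $\|Z\|\leq\kappa^{-1/8}$ on all of $[-S,0]$.

The weights are at least one, so $v-v^*$ is $O(\tau^{1/16})$ in $\ell^1$. We sum over the fibres and use \eqref{eq:grid}. Since $e^{-it_n|j|^2}=1+O(S\kappa^{-1/2})$ for $j\in\mathcal J$, we obtain \eqref{eq:transfer}.
\end{proof}

\begin{lemma}[An isolated resonance]\label{lem:arith}
Let $d\geq3$ and $\gamma>2\pi\ell$. To each small $\tau$ and each $K\leq\infty$ with $d\tau K^2\geq\gamma$ one can assign $k\in\Z^d\cap(-K,K)^d$ such that $\kappa=|k|$ satisfies
\begin{equation}\label{eq:res}
|\kappa^2+\kappa-2\pi\ell/\tau|\leq\kappa^{1/3},
\end{equation}
and such that the following holds for every $M$ once $\tau\leq\tau_0(M)$. Let $1\leq|m|\leq M$ and $|j|\leq(\log\kappa)^2$. Put $\Omega_\xi=\dist(j+mk,2K\Z^d)$, and let $\varpi\in\{\Omega_\xi,|m|\kappa\}$. Then
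\begin{equation}\label{eq:nonres}
\dist\big(\Omega_\xi^2\pm\varpi,\tfrac{2\pi}\tau\Z\big)\geq\kappa^{3/4},
\end{equation}
unless $j=0$, $|m|=1$ and the sign is $+$. For $d=2$ the same holds with $\tau$ replaced in \eqref{eq:res} and \eqref{eq:nonres} by some $\tau'(\tau,K)$ with $|\tau'-\tau|\leq\tau^{5/3}$.
\end{lemma}
\begin{proof}
It suffices to find $k$ for each fixed $M$ and all small $\tau$, since we may then let $M$ grow slowly as $\tau\to0$. Define $x>0$ by $x+\sqrt x=2\pi\ell/\tau$. Arguing by contradiction, we need only consider a sequence $\tau\to0$ along which $K/\sqrt x\to K_*$. By the assumption on $\gamma$ we have $K_*\in(d^{-1/2},\infty]$.

\emph{(i) The direction.} The open cube $\mathcal C=(-K_*,K_*)^d$ meets the unit sphere. For almost every unit vector $\omega\in\mathcal C$ and each $1\leq m\leq M$,
\begin{equation}\label{eq:alt}
m\omega\in\mathcal C\qquad\text{or}\qquad\ell\,\dist(m\omega,2K_*\Z^d)^2\notin\Z.
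\end{equation}
Indeed, if $m\omega\notin\overline{\mathcal C}$, the squared distance equals $m^2-4mK_*\omega\cdot n+4K_*^2|n|^2$ for some $n\in\Z^d\setminus\{0\}$. So the exceptions lie on countably many hyperplanes. Choose a closed spherical cap $\Sigma\subset\mathcal C$ such that, for each $m$, one of the alternatives \eqref{eq:alt} holds on all of $\Sigma$.

Let $J=(\log x)^2$ and $\delta=J^{-2d-3}$. For $j\neq0$, the set of unit vectors with $\dist(2j\cdot\omega,\Z)<\delta$ lies in $O(|j|)$ slabs of width at most $\delta$. Its measure is therefore $O(|j|\sqrt\delta)$. The sum over $0<|j|\leq J$ tends to zero. Hence the concentric cap of half the radius contains some $\omega_0$ with
\[
\dist(2j\cdot\omega_0,\Z)\geq\delta\qquad\text{for }0<|j|\leq J.
\]

\emph{(ii) The length.} Let $q$ be a lattice point nearest to $J^{2d+5}\omega_0$. Then $q_1\neq0$. The integer vectors
\[
q,\qquad q'=(-q_2,q_1,0,\dots,0),\qquad q''=(-q_1q_3,-q_2q_3,q_1^2+q_2^2,0,\dots,0)
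\]
are nonzero and mutually orthogonal, and their lengths are bounded by a power of $\log x$. Put $k=n_1q+n_2q'+n_3q''$. As in \cite{BC47}, we choose $n_1,n_2,n_3\geq0$ in turn, each as large as possible subject to $|k|^2\leq x$. Up to powers of $\log x$, the successive remainders $x-|k|^2$ are at most $x^{1/2}$, $x^{1/4}$ and $x^{1/8}$. This proves \eqref{eq:res}.

For $d=2$ we stop after two steps and set $\tau'=2\pi\ell/(\kappa^2+\kappa)$. Then $|\tau'/\tau-1|$ is at most $x^{-3/4}$ times a power of $\log x$.

In both cases $\omega=k/\kappa$ equals $\omega_0+O(J^{-2d-5})$. Hence $\omega\in\Sigma$, $k\in(-K,K)^d$, and $\dist(2j\cdot\omega,\Z)\geq\delta/2$ for $0<|j|\leq J$.

\emph{(iii) Non-resonance.} Suppose that the second alternative in \eqref{eq:alt} holds for $|m|$. Then
\[
\tau(\Omega_\xi^2\pm\varpi)=2\pi\ell\dist(m\omega,2K_*\Z^d)^2+o(1)
\]
stays a fixed distance away from $2\pi\Z$, which gives \eqref{eq:nonres}. If the first alternative holds, then $\Omega_\xi=|j+mk|$. By \eqref{eq:res} we have, modulo $2\pi/\tau$,
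\[
\Omega_\xi^2\pm\varpi\equiv m\kappa\,(2j\cdot\omega-m\pm\sgn m)+O(\kappa^{1/3}).
\]
Outside the excluded case, the modulus of the bracket lies between $\delta/2$ and $O(J)$. Since $\kappa\delta\gg\kappa^{3/4}$ and $\kappa J\ll1/\tau$, we again obtain \eqref{eq:nonres}.
\end{proof}

\section{Divergence in one dimension and the Gevrey threshold}\label{sect:1d}
In one dimension the resonant mode cannot be isolated, because of the exact resonance of the $2\pi$-periodic problem, see \cite{Tak99}. On the other hand, there are now only finitely many resonant modes. This allows us to follow exponentially small perturbations.

\begin{theorem}\label{thm:1d}
Let $d=1$ and $2\pi\ell<\gamma<2\pi(\ell+1)$. For $\kappa\in\N$ let $\tau_\kappa=2\pi\ell/(\kappa^2+\kappa)$, and let $K_\kappa\in\N$ satisfy $\tau_\kappa K_\kappa^2\to\gamma$. Suppose that $h(x)=o(\sqrt x)$ as $x\to\infty$. Then for all data in $\mathcal X_h$ outside a meagre set, and for every $T>0$ within the interval of existence,
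\[
\limsup_{\kappa\to\infty}\ \max_{n\tau_\kappa\leq T}\big(\|E^n-E(t_n)\|_0+\|N^n-N(t_n)\|_0\big)>0.
\]
\end{theorem}

\begin{remark}
By Remark~\ref{rem:lwp}, these solutions remain in $\mathcal X_h$ for a positive time. Functions of $x_1$ alone give examples in every dimension. Together with Theorem~\ref{thm:conv}(b), this shows that regularity $\mathcal X_h$ guarantees convergence without a CFL condition if $h(x)/\sqrt x\to\infty$, and does not if $h(x)/\sqrt x\to0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Let $E_*\neq0$ and $N_*$ be trigonometric polynomials. Define $\mu$, $\Gamma$ and $e$ from $E_*$ as in Section~\ref{sect:div}, and put $\tilde e_j=\overline{e_{-1-j}}$. We assume that $e$ and $\tilde e$ are linearly independent. Such pairs $(E_*,N_*)$ are dense in $\mathcal X_h$, as one sees by adding a small multiple of a high Fourier mode to $E_*$.

We use the variables \eqref{eq:scale} and the system \eqref{eq:vy}, now with frequencies in $\Z/2K\Z$ and with $\sigma=\Gamma t$, $0\leq t\leq T\leq1$. Here $\br\xi=1+\Omega_\xi\lesssim\kappa$ for all $\xi$. For $Z=(v,y)$ let
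\[
\|Z\|_*=\sum_\xi\Big(|v_\xi|+(\kappa/\br\xi)^{1/2}|y_\xi|\Big).
\]
Then $Q$ is bounded on $\ell^1\times\ell^1$ uniformly in $\kappa$, and
\begin{equation}\label{eq:Qstar}
\|Q(X,Z)\|_*\lesssim\|X\|_{\ell^1}\|Z\|_*.
\end{equation}

\emph{(i) The linearization.} With respect to $\|\cdot\|_*$, a term of $L[e]$ of type $(\xi,\eta)$ has norm $\lesssim(\br\xi/\kappa)^{1/2}$. So the terms with $\Omega_\xi\leq\sqrt\kappa$ contribute $O(\kappa^{-1/4})$. For the other terms, the phase has modulus $q(q+1)+O(1)$. Here $q=\Omega_\xi$ for the factor $g_{\xi,\eta}$, and $q=\Omega_\xi-1$ for the factor $g_{\eta,\xi}$.

If $q\neq\kappa$, then $|q(q+1)-2\pi\ell/\tau|\geq2\kappa$. We apply Lemma~\ref{lem:osc}(b) if $\tau|\phi|\leq2\pi\ell-\pi$. Otherwise we apply Lemma~\ref{lem:osc}(a) and use $\gamma<2\pi(\ell+1)$. In both cases $|\int_0^tg|\lesssim1/\kappa$. If $q=\kappa$, then Lemma~\ref{lem:osc}(c) applies with $\delta=O(1)$. Altogether, in the operator norm of $\|\cdot\|_*$,
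\begin{equation}\label{eq:Ldec}
L[e]=L^\res+L^\osc+O(T+\kappa^{-1/4}),\qquad P=\int_0^\sigma L^\osc=O(\kappa^{-1/2}).
\end{equation}
The operator $L^\res$ involves only $v_{\pm\kappa}$, $v_{\pm(\kappa+1)}$ and the coordinates $y_{j\pm\kappa}$ with $j$ bounded. It acts on them by a real-linear map which is independent of $\kappa$ and $\sigma$.

Put $a=v_\kappa$, $\tilde a=v_{-\kappa-1}$, $\mathbf y=(y_{j-\kappa})_j$ and $(\mathbf y,e)=\sum_j\mathbf y_j\overline{e_j}$. These variables decouple from the rest in the system $Z'=L^\res Z$, and they satisfy
\[
\bar a'=i\bar\zeta\,(\mathbf y,e),\qquad\tilde a'=-i\zeta\,(\mathbf y,\tilde e),\qquad\mathbf y'=-i\zeta\,\bar a\,e-i\bar\zeta\,\tilde a\,\tilde e.
\]
Hence $\mathbf y''=(\mathbf y,e)e-(\mathbf y,\tilde e)\tilde e$. The operator on the right is self-adjoint, nonzero and has trace zero. So it has an eigenvalue $\lambda^2$ with $\lambda>0$. An eigenvector $\mathbf y$, together with $\bar a=i\bar\zeta(\mathbf y,e)/\lambda$ and $\tilde a=-i\zeta(\mathbf y,\tilde e)/\lambda$, gives an eigenvector $Z_*$ of $L^\res$ with eigenvalue $\lambda$.

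\emph{(ii) Separation of numerical solutions.} We split the space into the spectral subspace of $L^\res$ for the open right half-plane and its spectral complement. By finite-dimensional linear algebra, there are $0<\lambda_1<\lambda_2$ and norms $z_+$ and $z_-$ on the two components with the following properties. The sum $z_++z_-$ is equivalent to $\|\cdot\|_*$ uniformly in $\kappa$. Along the flow of $L^\res$ we have $z_+'\geq\lambda_2z_+$ and $z_-'\leq\lambda_1z_-$.

Let $\theta>0$ be small and $T\leq\theta$. Consider two numerical solutions which both satisfy
\begin{equation}\label{eq:stay}
\|E^n-E_*\|_0+\|N^n-N_*\|_0\leq\theta\qquad\text{for all }t_n\leq T.
\end{equation}
Let $X_1$ and $X_2$ be the corresponding solutions of \eqref{eq:vy}. At the grid times they are within $O(\theta+\kappa^{-1/2})$ of $(e,0)$ in $\ell^1$. The same is true between the grid times, since $\Gamma\tau=O(\kappa^{-3/2})$. The difference $Z=X_1-X_2$ solves $Z'=Q(X_1+X_2,Z)$. By \eqref{eq:Qstar} and \eqref{eq:Ldec}, the function $Y=Z-PZ$ satisfies
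\[
\|Y'-L^\res Y\|_*\lesssim(\theta+\kappa^{-1/4})\|Y\|_*.
\]
Fix $\theta$ so small that, for large $\kappa$, the components of $Y$ obey
\[
z_+'\geq\lambda_2z_+-\delta_0(z_++z_-),\qquad z_-'\leq\lambda_1z_-+\delta_0(z_++z_-),\qquad\delta_0=\frac{\lambda_2-\lambda_1}5.
\]
Then the cone $z_-\leq z_+$ is invariant, and $z_+'\geq\lambda_1z_+$ in it. On the other hand, \eqref{eq:stay} implies $\|Z\|_*\lesssim1$ at the grid times. Consequently, for large $\kappa$, the two solutions cannot both satisfy \eqref{eq:stay} if
\begin{equation}\label{eq:seed}
Z(0)=e^{-\lambda_1\Gamma T/2}Z_*.
\end{equation}
The perturbation of the data which corresponds to \eqref{eq:seed} has norm at most $C\kappa^2\exp(h(\kappa)-\lambda_1\Gamma T/2)$ in $\mathcal X_h$. This tends to zero, because $\Gamma$ is a fixed multiple of $\sqrt\kappa$.

\emph{(iii) Category.} For integers $\nu\geq1/\theta$, let $\mathcal F_\nu\subset\mathcal X_h$ be the set of data for which \eqref{eq:stay} holds with $T=1/\nu$ for all $\kappa\geq\nu$. This set is closed, and by (ii) it has empty interior. Suppose that the data lie within $\theta/2$ of $(E_*,N_*)$ and that the method converges on some time interval. The exact solution is continuous, so the data belong to some $\mathcal F_\nu$. Thus the data with convergence form a meagre set in a neighbourhood of each point of a dense set. Since $\mathcal X_h$ is separable, they form a meagre set in $\mathcal X_h$.
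\end{proof}

\section{Examples}
\begin{example}[Lie and Strang splitting]
Here $r=1$ and $b_1=1$, with $c_1=0$ for Lie splitting and $c_1=\frac12$ for Strang splitting. So $\ell=1$ and $|\beta_*|=1$. Gauckler's constant $2\pi$ in \eqref{eq:Gau} is therefore optimal in every dimension. The growth rate in Theorem~\ref{thm:transfer} is $\Gamma\sim\mu\,(\pi/(2\tau))^{1/4}$.
\end{example}

\begin{example}[More stages]
The fourth-order triple-jump composition of Strang splitting has weights $(a,1-2a,a)$ and nodes $(\frac a2,\frac12,1-\frac a2)$, where $a=1/(2-2^{1/3})$. Then $\beta(2\pi)=2a\cos(\pi a)+2a-1\approx0.48$, and the critical CFL number is again $2\pi$. In general $\ell\leq r$. Hence no method \eqref{eq:method}, whatever its order, has a larger critical step size per evaluation of $\mathcal B$ than Lie splitting.
\end{example}

\end{document}
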